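\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\hb}{\mathcal{H}(b)}
\newcommand{\ip}[2]{\big\langle #1, #2 \big\rangle}
\newcommand{\db}{\bar{\partial}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title[A short proof of the Luo-Malman theorem]{A short proof of the Luo-Malman theorem on tangential boundary behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luo and Malman determined, in terms of the Nevanlinna factorization of $b$, when the $m$-th derivative of every function in the de Branges-Rovnyak space $\hb$ has a boundary limit within a prescribed approach region. We give a short proof of their theorem. One integral formula for the reproducing kernel handles the Blaschke, singular and outer factors together, and one inequality drawn from it yields both the necessity and the sufficiency of their condition. The shape of the region plays no role, so the theorem holds for every subset of the disk whose closure meets the circle in a single point. The criterion for norm convergence of the kernels follows from the same formula.
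\end{abstract}

\maketitle

\tableofcontents

\section{Background}

\subsection{Boundary values in de Branges-Rovnyak spaces.}

Write $\D$ for the open unit disk and $\T$ for the unit circle. Throughout, $b:\D\to\D$ is analytic and not identically zero. The de Branges-Rovnyak space $\hb$ is the Hilbert space of analytic functions on $\D$ with reproducing kernel
\[
k^b_\lambda(z)=\frac{1-\conj{b(\lambda)}b(z)}{1-\conj{\lambda}z},\qquad z,\lambda\in\D .
\]
If $\db^j k^b_\lambda$ denotes the $j$-th derivative of $k^b_\lambda$ with respect to $\conj\lambda$, then
\begin{equation}\label{E:Reproducing}
f^{(j)}(\lambda)=\ip{f}{\db^j k^b_\lambda}_b,\qquad f\in\hb .
\end{equation}
The only other facts about $\hb$ that we need are that it is contained in the Hardy space $H^2$, and that the backward shift
\[
Lf(z)=\frac{f(z)-f(0)}{z}
\]
maps $\hb$ into itself with norm at most $1$. See \cite[Chapter II]{Sar94}.

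Boundary values in $\hb$ are tied to the Carath\'eodory-Julia Theorem. Sarason showed in \cite{Sar88} that all functions in $\hb$ have non-tangential limits at $1$ precisely when $b$ has an angular derivative there in the sense of Carath\'eodory.

\subsection{The factorization of the symbol and higher order derivatives.}

Let $(a_n)_{n\ge1}$ be the zeros of $b$, a finite or infinite list with multiplicities, and let $\nu$ be the measure defining its singular inner factor. Multiplying $b$ by a unimodular constant does not change the kernel, so we may write the Nevanlinna factorization as
\[
b=e^{-h}\prod_n\beta_n,\qquad
\beta_n(z)=\frac{|a_n|}{a_n}\frac{a_n-z}{1-\conj{a_n}z},\qquad
h(z)=\int_\T\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta).
\]
Here $\beta_n(z)=z$ if $a_n=0$, and $d\mu=d\nu-\log|b(\zeta)|\,|d\zeta|/2\pi$. We collect these data in the finite positive measure
\[
M=2\mu+\sum_n(1-|a_n|^2)\,\delta_{a_n}
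\]
on $\conj{\D}$. The next result was proved for inner $b$ in \cite{AC70b} and for general $b$ in \cite{FM08}.

\begin{thm}\textbf{(Ahern-Clark, Fricain-Mashreghi)}
Let $m\ge0$ be an integer. The derivative $f^{(m)}$ has a finite radial limit at $1$ for every $f\in\hb$ if and only if
\[
\int_{\conj\D}\frac{dM(w)}{|1-w|^{2m+2}}<\infty .
\]
\end{thm}

\subsection{General approach regions. Work of Duan-Li-Mashreghi and Luo-Malman.}

For tangential approach, a condition at the point $1$ alone no longer suffices. Duan, Li and Mashreghi found the right condition in \cite{DLM25} for inner $b$ and $m=0$, using formulas of Ahern and Clark from \cite{AC70a} for the norm of the kernel. Luo and Malman extended the result in \cite{LM26} to every $b$ and every $m$. Their approach regions are simply connected domains $\Omega\subset\D$ with $\partial\Omega\cap\T=\{1\}$ which, near $1$, are star-shaped with respect to that point.

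The proof in \cite{LM26} avoids the Ahern-Clark formulas, for which the authors note that an outer factor may have no counterpart. It treats Blaschke products and zero-free symbols by two different computations. Each involves an induction on $m$ and a separate lemma on the derivatives of the symbol. The two cases are then joined through the decomposition of $\mathcal H(B_1B_2)$ into $\mathcal H(B_1)$ and $\mathcal H(B_2)$.

\section{Main results}

\subsection{Boundary limits for an arbitrary approach set.}

Our purpose is to give a simpler proof of the main theorem of \cite{LM26}. We state it for a class of sets which contains all the approach regions above and also, for example, all sequences tending to $1$.

\begin{mainthm}\label{T:A}
Let $\Omega\subset\D$ be any set with $\conj\Omega\cap\T=\{1\}$, and let $m\ge0$ be an integer. Then the following are equivalent.
\begin{enumerate}[(i)]
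\item $\displaystyle\sup_{z\in\Omega}\|\db^m k^b_z\|_b<\infty$.
\item For each $f\in\hb$, the derivative $f^{(m)}(z)$ tends to a finite limit as $z\to1$ in $\Omega$.
\item The quantity
\[
\sum_n\frac{1-|a_n|^2}{|1-\conj{a_n}z|^{2m+2}}
+\int_\T\frac{d\nu(\zeta)}{|1-\conj\zeta z|^{2m+2}}
+\int_\T\frac{-\log|b(\zeta)|}{|1-\conj\zeta z|^{2m+2}}\frac{|d\zeta|}{2\pi}
\]
is bounded for $z\in\Omega$.
\end{enumerate}
\end{mainthm}

Condition $(iii)$ is the same as the boundedness on $\Omega$ of
\[
I_m(z):=\int_{\conj\D}\frac{dM(w)}{|1-\conj wz|^{2m+2}} .
\]

The proof starts from a formula of Ahern-Clark type which is valid for every $b$ (Lemma~\ref{L:Formula}). The outer factor is included by integrating over the powers $e^{-th}$, $0\le t\le1$. The main step is Lemma~\ref{L:Comparison}, a pointwise comparison with constants independent of $b$ and $m$. It replaces the two special cases of \cite{LM26}, their inductions and both lemmas on derivatives.

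Several ingredients come from earlier work. Expansions along a chain of divisors go back, for inner functions, to Ahern-Clark \cite{AC70a} and Kriete \cite{Kri71}. Related expansions of $\hb$ along L\"owner chains are discussed in \cite{Set25}. The idea of bounding the derivatives of partial products of $b$ by means of their own kernels is used in \cite[Lemma 3.1]{LM26}. Our passage from $(i)$ to $(ii)$ adapts the backward shift method of \cite{AC70b}, which was developed for radial and non-tangential limits in \cite{FM08} and \cite{FHR18}.

\subsection{Norm convergence of kernels.}

Under the conditions of Theorem~\ref{T:A}, the kernels $\db^mk^b_z$ converge weakly as $z\to1$ in $\Omega$. Denote the limit by $\db^mk^b_1$. For $z\in\D$ with $|\arg z|\le\pi/4$, put
\[
\Sigma_z=\{\rho e^{i\theta}: 0<\rho\le1,\ \theta\text{ strictly between }\tfrac12\arg z\text{ and }2\arg z\}.
\]
This set is empty when $\arg z=0$. The same two lemmas also give the second theorem of \cite{LM26}, which for inner $b$ and $m=0$ is due to \cite{DLM25}.

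\begin{mainthm}\label{T:B}
If the conditions of Theorem~\ref{T:A} hold, then the following are equivalent.
\begin{enumerate}[(i)]
\item $\|\db^mk^b_z-\db^mk^b_1\|_b\to0$ as $z\to1$ in $\Omega$.
\item $\displaystyle\int_{\Sigma_z}\frac{dM(w)}{|1-\conj wz|^{2m+2}}\to0$ as $z\to1$ in $\Omega$.
\end{enumerate}
\end{mainthm}

\section{Proof of Theorem A}

We will write the kernel of $\hb$ as a superposition of products $b_tc_w$, where $b_t$ is a divisor of $b$ and $c_w$ is a Cauchy kernel. Condition $(i)$ bounds derivatives of these products, while $(iii)$ bounds derivatives of the Cauchy kernels alone. So we have to show that the factors $b_t$ can be removed and put back. The same formula, applied to the divisors themselves, shows that they can.

\subsection{A formula for the kernel.}

For $0\le t\le\infty$ and $w\in\conj\D$, set
\[
b_t=e^{-\min(t,1)h}\prod_{n<t}\beta_n,\qquad
c_w(z)=\frac1{1-\conj wz},\qquad
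\phi_{t,w}=b_tc_w .
\]
Thus $|b_t|\le1$, $b_0=1$ and $b_\infty=b$. On $[0,\infty)\times\conj\D$ consider the finite measure
\[
\sigma=dt|_{[0,1)}\otimes2\mu+\sum_n(1-|a_n|^2)\,\delta_{(n,a_n)} .
\]
Its image under $(t,w)\mapsto w$ is $M$.

\begin{lem}\label{L:Formula}
For $0\le s\le\infty$ and $z,\lambda\in\D$,
\begin{equation}\label{E:Formula}
1-b_s(z)\conj{b_s(\lambda)}
=(1-z\conj\lambda)\int_{\{t<s\}}\phi_{t,w}(z)\conj{\phi_{t,w}(\lambda)}\,d\sigma(t,w).
\end{equation}
\end{lem}

\begin{proof}
Put
\[
H=h(z)+\conj{h(\lambda)}=2(1-z\conj\lambda)\int_\T c_w(z)\conj{c_w(\lambda)}\,d\mu(w).
\]
For $s\le1$, the claim is the identity $1-e^{-sH}=\int_0^sHe^{-tH}\,dt$. For $s\ge1$, the two sides change only when $s$ passes the index $n$ of a zero. The left side then changes by
\[
b_n(z)\conj{b_n(\lambda)}\big(1-\beta_n(z)\conj{\beta_n(\lambda)}\big)
=(1-z\conj\lambda)(1-|a_n|^2)\,\phi_{n,a_n}(z)\conj{\phi_{n,a_n}(\lambda)},
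\]
which is what the atom $(n,a_n)$ adds to the right side. Finally, let $s\to\infty$.
\end{proof}

Since $\sigma$ is finite and $|\phi_{t,w}(z)|\le(1-|z|)^{-1}$, we may differentiate under the integral sign. With $s=\infty$, \eqref{E:Formula} and \eqref{E:Reproducing} give
\begin{equation}\label{E:Gram}
\ip{\db^jk^b_\lambda}{\db^jk^b_z}_b=\int\phi_{t,w}^{(j)}(z)\conj{\phi_{t,w}^{(j)}(\lambda)}\,d\sigma(t,w),\qquad j\ge0 .
\end{equation}

\subsection{Comparison at a fixed point.}

Fix $z\in\D$ and $0<r\le1$. For $f$ analytic near $z$, we use the majorant seminorm
\[
[f]=[f]_{z,r}:=\sum_{j=0}^m\frac{|f^{(j)}(z)|}{j!}\,r^j .
\]
We have $[1]=1$, $|f(z)|\le[f]$ and, by the Leibniz rule, $[fg]\le[f][g]$. The quantities to be compared are
\[
P_r(z)=\int[\phi_{t,w}]_{z,r}^2\,d\sigma(t,w),\qquad
Q_r(z)=\int[c_w]_{z,r}^2\,d\sigma(t,w).
\]

\begin{lem}\label{L:Comparison}
Suppose that $1-|z|^2\le r$.
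\begin{enumerate}[(a)]
\item If $rP_r(z)\le1/6$, then $Q_r(z)\le4P_r(z)$.
\item If $rQ_r(z)\le1/6$, then $P_r(z)\le4Q_r(z)$. In this case also $|b_s(z)|\ge5/6$ and $[b_s]\le2$ for all $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g_s=\conj{b_s(z)}\,b_s$. By \eqref{E:Formula},
\[
1-g_s(\xi)=(1-\conj z\xi)\int_{\{t<s\}}\phi_{t,w}(\xi)\conj{\phi_{t,w}(z)}\,d\sigma,\qquad\xi\in\D .
\]
The function $\xi\mapsto1-\conj z\xi$ has seminorm at most $1-|z|^2+r\le2r$. Hence
\begin{equation}\label{E:Key}
[1-g_s]\le2r\int[\phi_{t,w}]\,|\phi_{t,w}(z)|\,d\sigma .
\end{equation}

$(a)$ By \eqref{E:Key}, $[1-g_s]\le2rP_r(z)\le1/3$. So $g_s(z)\ne0$, and the identity $1/g_s=1+(1-g_s)/g_s$ gives $[1/g_s]\le3/2$. Therefore $[1/b_s]=|b_s(z)|\,[1/g_s]\le2$ for all $s$. It follows that $[c_w]\le2[\phi_{t,w}]$. Now square and integrate.

$(b)$ Let $\kappa=\sup_s[b_s]$, which is finite by the Cauchy estimates. We have $[\phi_{t,w}]\le\kappa[c_w]$ and $|\phi_{t,w}(z)|\le[c_w]$. Thus \eqref{E:Formula} with $\lambda=z$ gives $1-|b_s(z)|^2\le rQ_r(z)\le1/6$, so that $|b_s(z)|\ge5/6$. Then \eqref{E:Key} gives
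\[
\tfrac56[b_s]\le[g_s]\le1+2r\kappa Q_r(z)\le1+\tfrac13\kappa .
\]
Taking the supremum over $s$, we get $\kappa\le2$. Hence $[\phi_{t,w}]\le2[c_w]$, and again we square and integrate.
\end{proof}

\subsection{Deduction of the theorem.}\label{S:Deduction}

One more lemma is needed. It involves only the backward shift, and its proof is in the next subsection.

\begin{lem}\label{L:Shift}
If condition $(i)$ of Theorem~\ref{T:A} holds, then $\sup_{z\in\Omega}\|\db^jk^b_z\|_b<\infty$ for $0\le j\le m$, and condition $(ii)$ holds.
\end{lem}

Conversely, assume $(ii)$. Outside any neighborhood of $1$, the set $\Omega$ lies in a compact subset of $\D$. So each $f^{(m)}$ is bounded on $\Omega$, and $(i)$ follows from the uniform boundedness principle. It remains to prove that $(i)$ and $(iii)$ are equivalent.

By \eqref{E:Gram} with $\lambda=z$,
\begin{equation}\label{E:P}
\|\db^mk^b_z\|_b^2\le(m!)^2P_1(z),\qquad
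P_1(z)\le(m+1)\sum_{j=0}^m\|\db^jk^b_z\|_b^2 .
\end{equation}
In view of Lemma~\ref{L:Shift}, $(i)$ says that $P_1$ is bounded on $\Omega$.

Next, with $c=c_w(z)$ we have $[c_w]_{z,1}=|c|\sum_{j=0}^m|wc|^j$. Since $c=1+\conj wzc$, we have $1/2\le|c|\le1+|wc|$, and therefore
\[
2^{-m}|c|^{m+1}\le[c_w]_{z,1}\le2^{m+1}|c|^{m+1}.
\]
Squaring and integrating,
\begin{equation}\label{E:Q}
4^{-m}I_m(z)\le Q_1(z)\le4^{m+1}I_m(z).
\end{equation}
So $(iii)$ says that $Q_1$ is bounded on $\Omega$.

Suppose now that one of $P_1,Q_1$ is at most $A$ on $\Omega$, where $A\ge1$, and take $r=1/(6A)$. Note that $[f]_{z,r}\le[f]_{z,1}\le r^{-m}[f]_{z,r}$. By Lemma~\ref{L:Comparison}, the other one is at most $4Ar^{-2m}$ at all $z\in\Omega$ with $1-|z|^2\le r$. On the compact disk $1-|z|^2\ge r$ both are bounded, by \eqref{E:P} and \eqref{E:Q}. This proves Theorem~\ref{T:A}.

\subsection{Proof of the auxiliary lemma.}

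\begin{proof}[Proof of Lemma~\ref{L:Shift}]
Differentiating $f=f(0)+zLf$, we obtain
\[
j(Lf)^{(j-1)}=f^{(j)}-z(Lf)^{(j)},\qquad j\ge1 .
\]
So if all functions in an $L$-invariant subspace $V$ have $j$-th derivative bounded on $\Omega$, then all functions in $LV$ have $(j-1)$-th derivative bounded on $\Omega$. Starting from $(i)$, we find that the functions in $L^i\hb$ have $(m-i)$-th derivative bounded on $\Omega$, for $0\le i\le m$. If $f\in\hb$, then $L^mf$ lies in all these subspaces, and $f-z^mL^mf$ is a polynomial. Hence $f,f',\dots,f^{(m)}$ are bounded on $\Omega$. The uniform boundedness principle gives the first claim.

A contraction and its adjoint have the same fixed vectors, and $L$ fixes no non-zero function in $H^2$. So $I-L$ has dense range in $\hb$, and the same is then true of $(I-L)^{m+1}$. If $f=(I-L)^{m+1}g$ with $g\in\hb$, then
\[
f(z)=(1-1/z)^{m+1}g(z)+p(1/z)
\]
for some polynomial $p$. Since $g,\dots,g^{(m)}$ are bounded on $\Omega$, the $m$-th derivative of the first term tends to $0$ as $z\to1$ in $\Omega$. Thus the functionals $f\mapsto f^{(m)}(z)$ converge on a dense subset of $\hb$. They are uniformly bounded by $(i)$, so they converge on all of $\hb$.
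\end{proof}

\section{Proof of Theorem B}

We show that both conditions express uniform integrability. For condition $(ii)$, this interpretation is stated without proof in \cite[Section 2.2]{LM26}. It is enough to prove the equivalence along an arbitrary sequence $z_i\to1$ in $\Omega$, and we may discard finitely many of its terms. Put
\[
F_i(t,w)=\phi^{(m)}_{t,w}(z_i),\qquad G_i(w)=|c_w(z_i)|^{m+1}.
\]
By Fatou's lemma, $G(w)=|1-w|^{-m-1}$ belongs to $L^2(M)$. In particular $M(\{1\})=0$.

\subsection{The first condition.}

By \eqref{E:Gram}, the kernels $\db^mk^b_{z_i}$ converge in norm exactly when $(F_i)$ converges in $L^2(\sigma)$.

A non-constant divisor $b_t$ satisfies condition $(iii)$ of Theorem~\ref{T:A} for every order $j\le m$, because its measure is dominated by $M$. Choose $\lambda$ with $b_t(\lambda)\neq0$. Applying Theorem~\ref{T:A} to the function $k^{b_t}_\lambda\in\mathcal H(b_t)$, we see that $b_t^{(j)}(z_i)$ converges for $j\le m$. Hence $(F_i)$ converges $\sigma$-almost everywhere. By Vitali's theorem, it converges in $L^2(\sigma)$ if and only if $(|F_i|^2)$ is uniformly integrable.

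Take $r$ as in Section~\ref{S:Deduction}, with $A$ a bound for $Q_1$. For large $i$, Lemma~\ref{L:Comparison}$(b)$ and the Leibniz rule give, uniformly in $i$, $t$ and $w$,
\[
F_i(t,w)=m!\,b_t(z_i)\,\conj w^{\,m}c_w(z_i)^{m+1}+\mathcal O\big(|c_w(z_i)|^m\big),\qquad \tfrac56\le|b_t(z_i)|\le1 .
\]
Moreover $|w|\ge1/2$ whenever $|c_w(z_i)|\ge2$. Thus $|F_i|\le CG_i$ and $G_i\le C(1+|F_i|)$ for a constant $C$. So condition $(i)$ along $(z_i)$ is equivalent to the uniform integrability of $(G_i^2)$ with respect to $M$.

\subsection{The second condition.}

We use a variant of \cite[Lemma 3.4]{DLM25}. If $w\in\conj\D\setminus\Sigma_z$ and $w\ne0$, then
\[
\tfrac12|\arg z|\le|\arg(\conj wz)|\le\pi|1-\conj wz| .
\]
Also $1-|z|\le|1-\conj wz|$. Consequently
\[
|1-w|\le|1-\conj wz|+(1-|z|)+|\arg z|\le9\,|1-\conj wz| ,
\]
and the resulting bound is trivial for $w=0$. Hence $G_i\le9^{m+1}G$ off $\Sigma_{z_i}$.

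If $\int_{\Sigma_{z_i}}G_i^2\,dM\to0$, then $(G_i^2)$ is the sum of a dominated sequence and a sequence tending to $0$ in $L^1(M)$, so it is uniformly integrable. For the converse, note that each point lies in only finitely many of the sets $\Sigma_{z_i}$, so $M(\Sigma_{z_i})\to0$. Uniform integrability then gives $\int_{\Sigma_{z_i}}G_i^2\,dM\to0$. This proves Theorem~\ref{T:B}.

\end{document}
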